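\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\reg}{reg}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\begin{document}

\title[The clique bound for binomial edge ideals]{A short proof of the clique
bound for the regularity of binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rouzbahani Malayeri, Saeedi Madani and Kiani proved that the regularity of
$S/J_G$, where $J_G$ is the binomial edge ideal of a graph $G$, is at most the
number of maximal cliques of $G$. They did so first for chordal graphs and later
for all graphs. In this paper we give a short proof for all graphs, directly from
the generators of $J_G$. It uses no Gr\"obner basis, no primary decomposition and
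no graph theory beyond the definition of a clique.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Binomial edge ideals go back to the independent papers of Herzog, Hibi,
Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} and of Ohtani \cite{O}.

Fix a field $\KK$ and a finite set $V$. Put $S=\KK[x_i,y_i: i\in V]$ and
$f_{ij}=x_iy_j-x_jy_i$ for $i,j\in V$. For a simple graph $G$ on $V$, the
\emph{binomial edge ideal} $J_G\subseteq S$ is generated by the $f_{ij}$ for
which $\{i,j\}$ is an edge. We are concerned with the \emph{Castelnuovo--Mumford
regularity} of $S/J_G$. For a finitely generated graded module $M$, this
invariant is
\[
\reg M=\sup\{j-i:\beta_{i,j}(M)\neq 0\}.
\]

Matsuda and Murai \cite{MM} bounded $\reg S/J_G$ from below by the length of any
induced path of $G$, and from above by $|V|-1$. Write $c(G)$ for the number of
maximal cliques of $G$. Saeedi Madani and Kiani \cite{SK} obtained the upper
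bound $c(G)$ for closed graphs, and their question in \cite{SK1} became known as
the following conjecture.

\begin{Conjecture}\label{conj}
Every graph $G$ satisfies $\reg S/J_G\leq c(G)$.
\end{Conjecture}

Ene and Zarojanu \cite{EZ} settled the case of block graphs. The case of chordal
graphs is the main theorem of Rouzbahani Malayeri, Saeedi Madani and Kiani in
\cite[Theorem~3.5]{RSK}, and was found independently by Kumar \cite{K}. The
conjecture was then proved in full in \cite{RSK2}, through the finer bound
$\reg S/J_G\leq\eta(G)$. Here $\eta(G)$ is the largest size of a set of edges no
two of which lie in a common clique. See \cite{JK} for a recent survey.

These proofs have an algebraic part and a combinatorial part. Let $G_v$ be the
graph obtained from $G$ by joining all pairs of neighbours of a vertex $v$. The
algebraic part is Ohtani's formula \cite[Lemma~4.8]{O},
\begin{equation}\label{ohtani}
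J_G=J_{G_v}\cap\big(J_{G-v}+(x_v,y_v)\big).
\end{equation}
It is deduced in \cite{O} from the fact that $J_G$ is radical, and in \cite{RSK}
from the primary decomposition of $J_G$. Both routes rest on the computation of a
Gr\"obner basis of $J_G$. The combinatorial part shows that the proposed bound
drops when $G$ is replaced by $G_v$. For $c(G)$ this can fail, which is why
\cite{RSK} assumes chordality. For $\eta(G)$ it is proved in \cite{RSK2} by a
case analysis.

In this paper we prove Conjecture~\ref{conj}, and so in particular the theorem of
\cite{RSK}, without either of these inputs. First, we replace the maximal cliques
by an arbitrary list of $c$ subsets of $V$. Merging two members shortens the list
by one, so there is nothing to count. Second, if the two members share a vertex
$v$, then the new minors do not involve $x_v,y_v$, and modulo the old ideal they
are annihilated by $x_v,y_v$. The module that they generate is therefore
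unchanged when $v$ is deleted. This observation takes the place of the structure
theory of $J_G$.

Only the proof is new: Theorem~\ref{principal} below also follows from the bound
$\eta(G)$, which we do not reprove. The pattern of the induction, merging cliques
and deleting a vertex, comes from \cite{O} and \cite[proof of Theorem~1.1]{EHH},
and is also that of \cite{RSK,RSK2}. The classical identities \eqref{plucker}
are used in \cite[Section~4]{O} to find the primes containing $J_G$. Passing to
induced subgraphs by means of a grading appears in \cite{MM}. LaClair \cite{L}
works with covers by cliques and stars, using \eqref{ohtani} and taking the case
of cliques from \cite{RSK2}.

Section~\ref{preliminaries} collects the textbook facts that we need.
Section~\ref{main} contains the proof, followed by a comparison with the earlier
arguments.

\section{Preliminaries}\label{preliminaries}

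All modules are finitely generated and graded over a standard graded polynomial
ring over $\KK$, and the zero module has regularity $-\infty$. We use the
following standard rules.

\begin{enumerate}
\item[(R1)] \cite[Corollary~18.7]{P} If $0\to A\to B\to C\to 0$ is a graded exact
sequence, then
\[
\reg B\leq\max\{\reg A,\reg C\},\qquad \reg A\leq\max\{\reg B,\reg C+1\}.
\]
\item[(R2)] For modules $M$ and $N$ over polynomial rings in disjoint sets of
variables, $\reg(M\otimes_\KK N)=\reg M+\reg N$, since minimal free resolutions
can be tensored. The case $N=\KK$ shows that adjoining variables which act as
zero does not change regularity.
\end{enumerate}

For $F\subseteq V$, let $I(F)$ be the ideal generated by all $f_{ij}$ with
$i,j\in F$. It is zero if $|F|\leq 1$. The next fact is classical, since the
Eagon--Northcott complex \cite{EN} is a linear resolution of $I(F)$. We include a
direct argument for completeness.

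\begin{Lemma}\label{one}
The ring $R_F=\KK[x_i,y_i:i\in F]/I(F)$ has regularity at most $1$.
\end{Lemma}

\begin{proof}
The relations $x_iy_j=x_jy_i$ allow us to exchange the letters $x$ and $y$
between any two factors of a monomial. So two monomials with the same image under
$x_i\mapsto st_i$, $y_i\mapsto t_i$ are equal in $R_F$, and this map embeds $R_F$
in a polynomial ring. Thus for $v\in F$ the linear form $x_v$ is a
nonzerodivisor, and $R_F$ has the same regularity as
\[
R_F/(x_v)=R_{F\setminus\{v\}}[y_v]/(y_vx_i: i\in F\setminus\{v\}).
\]
In this ring the ideal $(y_v)$ is isomorphic to $\KK[y_i:i\in F](-1)$, which has
regularity $1$, and the quotient by it is $R_{F\setminus\{v\}}$. Now use (R1) and
induction on $|F|$, starting from $R_\emptyset=\KK$.
\end{proof}

\section{Regularity and clique covers}\label{main}

In this section we bound the regularity of an arbitrary sum of ideals $I(F)$. We
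begin with the effect of merging two sets that meet.

\begin{Lemma}\label{merge}
Let $F_1,\ldots,F_c\subseteq V$ with $c\geq 2$, and let $v\in F_1\cap F_2$. Put
\begin{align*}
J&=I(F_1)+I(F_2)+I(F_3)+\cdots+I(F_c),\\
L&=I(F_1\cup F_2)+I(F_3)+\cdots+I(F_c).
\end{align*}
Let $J'$ and $L'$ be the ideals of $S'=\KK[x_i,y_i:i\neq v]$ given by the same
formulas after $v$ is deleted from every $F_k$. Then $x_v$ and $y_v$ annihilate
$L/J$, and $L/J\cong L'/J'$ as graded $S'$-modules.
\end{Lemma}

\begin{proof}
The $S$-module $L/J$ is generated by the classes of the $f_{ij}$ with
$i\in F_1\setminus F_2$ and $j\in F_2\setminus F_1$. For such $i,j$ we have
$f_{iv}\in I(F_1)$ and $f_{vj}\in I(F_2)$. Hence the identities
\begin{equation}\label{plucker}
x_vf_{ij}=x_jf_{iv}+x_if_{vj},\qquad y_vf_{ij}=y_jf_{iv}+y_if_{vj}
\end{equation}
show that $x_v$ and $y_v$ annihilate $L/J$.

Give $x_v,y_v$ weight $1$ and all other variables weight $0$. Each minor is
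homogeneous, of weight $1$ if it involves $v$ and of weight $0$ otherwise. So $J$
and $L$ are homogeneous, with weight zero parts $J'$ and $L'$. The generators of
$L/J$ listed above have weight $0$, because $i,j\neq v$. As $x_v$ and $y_v$ act
as zero, $L/J$ equals its weight zero part, which is $L'/J'$.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{principal}
For any subsets $F_1,\ldots,F_c$ of a finite set $V$,
\[
\reg S/\big(I(F_1)+\cdots+I(F_c)\big)\leq c.
\]
\end{Theorem}

\begin{proof}
Let $J=I(F_1)+\cdots+I(F_c)$. We use induction on $|F_1|+\cdots+|F_c|$, for all
$V$ and $c$ at once. If the sets are pairwise disjoint, then $S/J$ is the tensor
product of $R_{F_1},\ldots,R_{F_c}$ and a polynomial ring, so $\reg S/J\leq c$ by
(R2) and Lemma~\ref{one}.

Otherwise, after renumbering, there is some $v\in F_1\cap F_2$. Take $L,S',J',L'$
as in Lemma~\ref{merge}. The lists defining $J'$, $L$ and $L'$ have $c$, $c-1$
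and $c-1$ members, and each has smaller total size than the list defining $J$. By
induction,
\[
\reg S'/J'\leq c,\qquad \reg S/L\leq c-1,\qquad \reg S'/L'\leq c-1.
\]
Apply (R1) to the exact sequences
\[
0\to L'/J'\to S'/J'\to S'/L'\to 0,\qquad 0\to L/J\to S/J\to S/L\to 0.
\]
The first gives $\reg L'/J'\leq c$. By Lemma~\ref{merge} and (R2),
$\reg L/J=\reg L'/J'$. The second now gives $\reg S/J\leq c$.
\end{proof}

Conjecture~\ref{conj}, and with it \cite[Theorem~3.5]{RSK}, is a special case.

\begin{Corollary}\label{cliques}
If the edges of a graph $G$ are covered by $c$ cliques, then $\reg S/J_G\leq c$.
In particular, $\reg S/J_G\leq c(G)$ for every graph $G$, chordal or not.
\end{Corollary}

\begin{proof}
If the cliques $F_1,\ldots,F_c$ cover the edges of $G$, then
$J_G=I(F_1)+\cdots+I(F_c)$. The maximal cliques form such a cover.
\end{proof}

The graph of \cite[Figure~1]{RSK} shows why chordality is no longer needed. It is
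the union of the triangles
\[
\{1,2,p\},\quad \{1,4,q\},\quad \{2,3,r\},\quad \{3,4,s\}.
\]
Merging the first two creates the new maximal clique $\{2,3,4\}$, so the number
of maximal cliques stays at four, and an induction on $c(G)$ stops. However, the
edges of the new clique are already covered by the three sets left in the list.
The proof of Theorem~\ref{principal} keeps only the list, and never meets this
clique.

Finally, Lemma~\ref{merge} shows that $L/J$ injects into $S'/J'$, that is,
\[
J=L\cap\big(J+(x_v,y_v)\big).
\]
When $J=J_G$ and $F_1,F_2$ are the only members of the list containing $v$, this
is \eqref{ohtani}. So the lemma is a version of Ohtani's formula for two cliques,
and its proof shows that this version does not depend on knowing that $J_G$ is
radical.

\end{document}
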